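\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Mirror quantum spheres]{Mirror Quantum Spheres and the Index of One Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Szyma\'nski glued two noncommutative $2n$-balls along their boundary
in two ways. They determined the $K$-theory of the resulting quantum spheres
and showed that the two $C^*$-algebras are not stably isomorphic. A short proof
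of these results is given for all $n$. The $K$-groups are obtained by
restricting to one hemisphere, and the gluings are told apart by the Fredholm
index of a translate of the first coordinate. Neither graph algebras nor the
$K$-theory of the boundary are needed. The presentations of the balls by
generators and relations also receive a short proof, common to both parities.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Two closed balls glued along their boundaries form a sphere, whether or not the
gluing map preserves orientation. For noncommutative balls the orientation
matters. Two quantum discs glued by the identity give a generic Podle\'s sphere
\cite{p,s}. Hajac, Matthes and Szyma\'nski \cite{hms} found that gluing by a
reflection gives a $C^*$-algebra which is not Morita equivalent to this one,
and called the new space the mirror quantum sphere. Their invariant is the sign
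which relates the $K_0$-classes of minimal projections in the two hemispheres.

Hong and Szyma\'nski \cite{hs} extended this to all even dimensions. Their main
result, \cite[Theorem 5.3 and Corollary 5.4]{hs}, gives the $K$-groups of the
glued spheres $S^{2n}_{q,\beta}$ with generators, determines the sign, and
concludes that the mirror and the ordinary gluing are not stably isomorphic.
The mirror spheres were later realized as Cuntz--Pimsner algebras and labelled
graph algebras \cite{rs}, and the two-dimensional ones appear among the quantum
CW-complexes of \cite{dhmz}.

The proof in \cite{hs} takes a different route for each gluing. The ordinary
double is identified with a Euclidean quantum sphere, by means of universal
presentations and a uniqueness theorem for graph algebras, and its $K$-theory
is then taken from \cite{hs1}. For the mirror double one restricts to the
equator. This requires graph models for the ball and its boundary, a
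translation of the gluing map into Cuntz--Krieger generators, the $K$-groups of
the boundary, and R{\o}rdam's description of generators of the $K_1$ group of a
Cuntz--Krieger algebra.

The aim of this note is to prove the same result without any of these
ingredients. Two observations suffice. Firstly, we restrict to a hemisphere
instead of the equator. The kernel is one copy of the compact operators and the
ball has the $K$-theory of a point, so both connecting maps vanish, whatever
the gluing. Secondly, if $z_1$ is the first coordinate of the ball and
$q^{1/2}<r<1$, then $z_1-r$ is a Fredholm operator of index $-1$. The ordinary
gluing matches this operator with itself and the mirror gluing matches it with
its adjoint. This accounts for the sign.

In Section 1, we prove two lemmas valid for the double of any unital algebra of
operators containing the compacts. Sections 2 and 3 recall the definition of
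the balls and check the hypotheses of these lemmas. The result of Hong and
Szyma\'nski follows in Section 4 (Theorem \ref{main} and Corollary
\ref{stable}). We assume only the basic properties of the Fredholm index and
textbook $K$-theory \cite{rll}: the six-term exact sequence, stability, and the
$K$-groups of $\C$ and $C(S^1)$.

Finally, in Section 5, we reprove the other two theorems of \cite{hs}, which
present the even and odd balls by generators and relations. Sections 1--4 do
not depend on them.

\section{The double of an algebra of operators}

Let $A$ be a $C^*$-algebra of operators on an infinite-dimensional Hilbert
space $\cH$, containing the identity and the compact operators $\K(\cH)$. Let
$\pi:A\to A/\K(\cH)$ be the quotient map, and let $\beta$ be an automorphism of
$A/\K(\cH)$. The corresponding double is
$$ D=A\oplus_\beta A=\{(x,y)\in A\oplus A:\pi(x)=\beta(\pi(y))\}. $$
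It contains $\K(\cH)\oplus\K(\cH)$. We put $p_1=(p,0)$ and $p_2=(0,p)$, with
$p$ a rank one projection on $\cH$. The classes $[p_1]_0,[p_2]_0\in K_0(D)$ do
not depend on the choice of $p$.

We say that a unital $C^*$-algebra \emph{has the $K$-theory of a point} if its
$K_1$ group is zero and its $K_0$ group is infinite cyclic with generator
$[1]_0$. The first lemma imitates the classical computation for a cell attached
to a contractible space.

\begin{lemm}\label{hemisphere}
If $A$ has the $K$-theory of a point, then $K_1(D)=0$ and $K_0(D)$ is free
abelian with basis $[1]_0$, $[p_1]_0$.
\end{lemm}
\begin{proof}
The unital homomorphism $(x,y)\mapsto y$ maps $D$ onto $A$, with kernel
$\K(\cH)\oplus0$. The $K_1$ groups of both the kernel and the quotient vanish.
So the six-term sequence gives $K_1(D)=0$ and an exact sequence
$$ 0\lra\Z\lra K_0(D)\lra\Z\lra0, $$
in which $1\mapsto[p_1]_0$ on the left and $[1]_0\mapsto1$ on the right.
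\end{proof}

The second lemma is a standard property of the index map, which we verify
directly. We write $\ind(x)=\dim\ker x-\dim\ker x^*$.

\begin{lemm}\label{relation}
If $(x,y)\in D$ and both $x$ and $y$ are Fredholm, then
$$ \ind(x)\,[p_1]_0+\ind(y)\,[p_2]_0=0\quad\text{in }K_0(D). $$
\end{lemm}
\begin{proof}
The operator $d=(x,y)$ on $\cH\oplus\cH$ has closed range, so $0$ is not an
accumulation point of the spectrum of $d^*d$. By functional calculus, the
partial isometry $u$ in the polar decomposition of $d$ belongs to $D$. Hence
$[1-u^*u]_0=[1-uu^*]_0$. These two projections have ranges $\ker x\oplus\ker y$
and $\ker x^*\oplus\ker y^*$, respectively.
\end{proof}

\section{The quantum double suspension}

Let $V\xi_k=\xi_{k+1}$ be the shift on the standard basis $\xi_0,\xi_1,\ldots$
of $\ell^2(\N)$. Put $E=1-VV^*$ and $\K=\K(\ell^2(\N))$, and let $\T=C^*(V)$ be
the Toeplitz algebra. Recall that $\T/\K=C(S^1)$, with $V$ mapped to the
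identity function $\zeta$.

For a unital $C^*$-algebra $A$, let $\Sigma^2A$ be the $C^*$-subalgebra of
$A\otimes\T$ generated by $A\otimes E$ and $1\otimes V$. Since the operators
$V^jEV^{*k}$ are matrix units for $\K$, we have
$\Sigma^2A=A\otimes\K+1\otimes\T$. Thus there is an essential extension
\begin{equation}\label{suspension}
0\lra A\otimes\K\lra\Sigma^2A\lra C(S^1)\lra0
\end{equation}
in which $1\otimes V$ lifts $\zeta$. This is the extension by which the quantum
double suspension is defined in \cite{hs1}. The following argument is the one
indicated for the odd balls in \cite[Proposition 4.1]{hs}.

\begin{lemm}\label{point}
If $A$ has the $K$-theory of a point, then so does $\Sigma^2A$.
\end{lemm}
\begin{proof}
As $\zeta$ lifts to the isometry $1\otimes V$, the index map of
(\ref{suspension}) sends $[\zeta]_1$ to $-[1\otimes E]_0$, a generator of
$K_0(A\otimes\K)\cong\Z$. So the index map is bijective. Since
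$K_1(A\otimes\K)=0$, exactness shows that $K_1(\Sigma^2A)=0$ and that
$K_0(\Sigma^2A)\to K_0(C(S^1))=\Z[1]_0$ is an isomorphism.
\end{proof}

Fix $q\in(0,1)$, and define operators $Q$ and $Z$ by $Q\xi_k=q^{k/2}\xi_k$ and
$Z\xi_k=\sqrt{1-q^{k+1}}\,\xi_{k+1}$. Then $Q$ and $Z-V$ are compact, and
\begin{equation}\label{QZ}
QZ=q^{1/2}ZQ,\qquad 1-ZZ^*=Q^2,\qquad 1-Z^*Z=qQ^2.
\end{equation}
If $x_1,\ldots,x_n$ generate $A$ as a unital $C^*$-algebra, then the elements
\begin{equation}\label{generators}
x_1\otimes Q,\ \ldots,\ x_n\otimes Q,\ 1\otimes Z
\end{equation}
generate $\Sigma^2A$, because $V=Z(Z^*Z)^{-1/2}$ and $QE=E$. These are the
generators chosen in \cite[Section 2]{hs}.

\section{The even-dimensional noncommutative balls}

\subsection{The algebra}

By definition, $C(B^0_q)=\C$ and $C(B^{2n}_q)=\Sigma^2C(B^{2n-2}_q)$. Let
$n\geq1$. Then $C(B^{2n}_q)\subseteq\T^{\otimes n}$ is an algebra of operators
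on $\cH_n=\ell^2(\N)^{\otimes n}$. By induction, it contains $\K(\cH_n)$ and,
by Lemma \ref{point}, it has the $K$-theory of a point. Rule (\ref{generators})
produces the generators
$$ z_j=1^{\otimes(j-1)}\otimes Z\otimes Q^{\otimes(n-j)},\qquad j=1,\ldots,n. $$

\begin{lemm}\label{index}
Let $q^{1/2}<r<1$ and $|\lambda|=1$. Then $\lambda z_1-r$ and $\lambda z_1^*-r$
are Fredholm operators of index $-1$ and $+1$, respectively.
\end{lemm}
\begin{proof}
The subspace $L=\ell^2(\N)\otimes\xi_0\otimes\cdots\otimes\xi_0$ reduces
$z_1=Z\otimes Q^{\otimes(n-1)}$. On $L^\perp$ the norm of $z_1$ is at most
$q^{1/2}<r$, so $\lambda z_1-r$ is invertible there. On $L$ it acts as
$\lambda Z-r$, a compact perturbation of
$$ \lambda V-r=(\lambda-rV^*)V. $$
Here $\lambda-rV^*$ is invertible because $r<1$, and $\ind(V)=-1$. Finally,
$\lambda z_1^*-r$ is the adjoint of $\bar\lambda z_1-r$.
\end{proof}

\subsection{The boundary}

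The algebra $C(\partial B^{2n}_q)$ is defined in \cite{hs} as the quotient of
$C(B^{2n}_q)$ by the closed ideal $J_{2n}$ generated by $1-\sum_jz_jz_j^*$. By
(\ref{QZ}) the sum telescopes, and this element equals the non-zero compact
operator $(Q^2)^{\otimes n}$. Hence $J_{2n}=\K(\cH_n)$, and we are in the
setting of Section 1.

Put $w_j=\pi(z_j)$. The gluing maps considered in \cite{hs} are the
automorphisms of $C(\partial B^{2n}_q)$ of the two forms
\begin{align}
\beta(w_1)&=\lambda_1w_1, & \beta(w_j)&=\lambda_jw_j\quad(j\geq2),\label{plain}\\
\beta(w_1)&=\lambda_1w_1^*, & \beta(w_j)&=\lambda_jw_j\quad(j\geq2),\label{mirror}
\end{align}
where $|\lambda_1|=\cdots=|\lambda_n|=1$.

For completeness, we check that they exist. Those of the form (\ref{plain})
come from conjugation by the unitary which multiplies
$\xi_{k_1}\otimes\cdots\otimes\xi_{k_n}$ by
$\lambda_1^{k_1}\cdots\lambda_n^{k_n}$. So it suffices to produce
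(\ref{mirror}) with all $\lambda_j=1$. A unital surjection $\phi:A\to B$
induces a surjection $\phi\otimes\id:\Sigma^2A\to\Sigma^2B$. This commutes with
the maps onto $C(S^1)$, so its kernel lies in $A\otimes\K$ and equals
$(\ker\phi)\otimes\K$. Applying this $n-1$ times to $\T\to C(S^1)$ identifies
$C(\partial B^{2n}_q)$ with $(\Sigma^2)^{n-1}C(S^1)$, as is known from
\cite{hs1,hs}. Here $w_1=\zeta\otimes Q^{\otimes(n-1)}$, while the other $w_j$
have first tensor factor $1$. The required $\beta$ is induced by the
automorphism $\zeta\mapsto\zeta^*$ of $C(S^1)$.

\section{The even-dimensional glued quantum spheres}

For an automorphism $\beta$ of $C(\partial B^{2n}_q)$, the glued quantum sphere
is given by
$$ C(S^{2n}_{q,\beta})=C(B^{2n}_q)\oplus_\beta C(B^{2n}_q). $$
It is called a mirror quantum sphere when $\beta$ has the form (\ref{mirror}).
As in Section 1, $p_1\in J_{2n}\oplus0$ and $p_2\in0\oplus J_{2n}$ denote
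projections of rank one.

\begin{theo}[{\cite[Theorem 5.3]{hs}}]\label{main}
Let $n\geq1$ and $q\in(0,1)$, and let $\beta$ have the form {\rm(\ref{plain})}
or {\rm(\ref{mirror})}. Then $K_1(C(S^{2n}_{q,\beta}))=0$, and
$K_0(C(S^{2n}_{q,\beta}))\cong\Z^2$ with basis $[1]_0$, $[p_1]_0$. Moreover,
\begin{itemize}
\item[(i)] $[p_1]_0=-[p_2]_0$ if $\beta$ has the form {\rm(\ref{plain})};
\item[(ii)] $[p_1]_0=[p_2]_0$ if $\beta$ has the form {\rm(\ref{mirror})}.
\end{itemize}
\end{theo}
\begin{proof}
The ball has the $K$-theory of a point, so Lemma \ref{hemisphere} gives the
groups and the basis. Choose $r$ with $q^{1/2}<r<1$. In cases (i) and (ii),
respectively, $C(S^{2n}_{q,\beta})$ contains
$$ (\lambda_1z_1-r,\;z_1-r)\qquad\text{and}\qquad(\lambda_1z_1^*-r,\;z_1-r). $$
By Lemma \ref{index}, the indices of the components are $(-1,-1)$ in the first
case and $(1,-1)$ in the second. Now apply Lemma \ref{relation}.
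\end{proof}

The passage from the sign to non-isomorphism follows the idea of \cite{hms}.

\begin{coro}[{\cite[Corollary 5.4]{hs}}]\label{stable}
If $\beta$ has the form {\rm(\ref{mirror})}, then
$$ C(S^{2n}_{q,\beta})\otimes\K\not\cong C(S^{2n}_{q,\id})\otimes\K. $$
\end{coro}
\begin{proof}
Let $D$ be either of the two doubles. Then $D\otimes\K$ consists of pairs of
operators on $\cH_n\otimes\ell^2(\N)$ and contains all pairs of compact
operators. Each non-zero projection in it dominates some $(f,0)$ or $(0,f)$
with $f$ of rank one, so these are exactly its minimal projections. Their
classes in $K_0(D\otimes\K)\cong K_0(D)$ are $[p_1]_0$ and $[p_2]_0$. Thus for
the mirror sphere all minimal projections of $D\otimes\K$ have the same class.
For the identity gluing they do not, since $[p_1]_0-[p_2]_0=2[p_1]_0\neq0$.
\end{proof}

\begin{rema}
The argument applies to an arbitrary automorphism $\beta$ of
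$C(\partial B^{2n}_q)$. Lemma \ref{hemisphere} gives the same groups and the
same basis. Any lift $x$ of the invertible element $\beta(w_1-r)$ is Fredholm,
and Lemma \ref{relation} applied to $(x,z_1-r)$ gives
$[p_2]_0=\ind(x)[p_1]_0$. By symmetry $[1]_0$, $[p_2]_0$ is also a basis, so
$\ind(x)=\pm1$.
\end{rema}

\begin{rema}
It is also noted in \cite{hs} that these doubles are of type I and have
homeomorphic primitive ideal spaces. Both facts can be read off from the above
description. Type I is preserved by extensions and by tensoring with $\K$. The
only irreducible representations of the double which do not vanish on
$J_{2n}\oplus J_{2n}$ are, up to equivalence, the two coordinate projections,
with kernels $0\oplus J_{2n}$ and $J_{2n}\oplus0$. So the primitive ideal space
consists of a closed copy of that of $C(\partial B^{2n}_q)$ and two open
points, each having this whole copy in its closure. This determines the
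topology without reference to $\beta$.
\end{rema}

\section{Generators and relations}

The odd-dimensional balls are given by $C(B^1_q)=C([-1,1])$ and
$C(B^{2n+1}_q)=\Sigma^2C(B^{2n-1}_q)$. Starting from the identity function on
$[-1,1]$, rule (\ref{generators}) produces $n$ generators of $C(B^{2n-1}_q)$,
which we also denote $z_1,\ldots,z_n$.

Part (i) below amounts to faithfulness of the Fock representation of the
twisted canonical commutation relations of Pusz and Woronowicz \cite{pw}, for
which see also \cite{jps,ps}. As in \cite{ps} and \cite{hs}, the induction
compresses the relations to the kernel of the adjoint of one generator. Those
proofs then recover the generators from their compressions by infinite series.
We replace this step with the familiar device of testing injectivity on a
corner and on a quotient.

\begin{theo}[{\cite[Theorems 3.1 and 4.2]{hs}}]\label{presentation}
{\rm(i)} The algebra $C(B^{2n}_q)$, with generators $z_1,\ldots,z_n$, is the
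universal unital $C^*$-algebra for the relations
\begin{gather}
z_iz_j=q^{1/2}z_jz_i,\qquad z_iz_j^*=q^{-1/2}z_j^*z_i\qquad(i<j),\label{R1}\\
z_i^*z_i-qz_iz_i^*=(1-q)\Big(1-\sum_{j>i}z_jz_j^*\Big)\qquad(1\leq i\leq n).
\label{R2}
\end{gather}
{\rm(ii)} The same holds for $C(B^{2n-1}_q)$, with the case $i=1$ of
{\rm(\ref{R2})} replaced by
\begin{equation}\label{R3}
z_1=z_1^*,\qquad\sum_{j=1}^nz_jz_j^*\leq1.
\end{equation}
\end{theo}
\begin{proof}
We treat both cases together. Relation (\ref{R2}) gives
$\|z_i\|^2\leq q\|z_i\|^2+1-q$, and (\ref{R3}) gives $\|z_1\|\leq1$. So all
generators are contractions and the universal algebra $U_n$ exists. We have
$U_0=\C$ in case (i) and $U_1=C([-1,1])$ in case (ii).

Write $z_1,\ldots,z_n$ for the generators of $U_n$, and $y_1,\ldots,y_n,t$ for
those of $U=U_{n+1}$. By (\ref{QZ}), the elements $z_i\otimes Q$ and
$1\otimes Z$ satisfy the relations of $U$. Hence there is a surjection
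$$ \phi:U\to\Sigma^2U_n,\qquad\phi(y_i)=z_i\otimes Q,\quad\phi(t)=1\otimes Z. $$
The theorem follows by induction once $\phi$ is shown to be injective.

Put $h=1-tt^*$. Then $0\leq h\leq1$, and $h$ commutes with every $y_i$ by
(\ref{R1}). Relation (\ref{R2}) for $t$ reads $1-t^*t=qh$. Since $tt^*$ and
$t^*t$ have the same non-zero spectrum, we have
\begin{equation}\label{spectrum}
\spec(h)\cup\{1\}=q\spec(h)\cup\{1\}
\end{equation}
in $U$ and in each of its quotients. In particular,
$\spec(h)\subseteq[0,q]\cup\{1\}$, so the spectral projection $P$ of $h$ at $1$
belongs to $U$. It commutes with every $y_i$, and satisfies $Pt=0$ and
$\phi(P)=1\otimes E$.

\emph{The corner.} By (\ref{R1}) and $t^*t=qtt^*+1-q$, the algebra $U$ is the
closed span of the elements $wt^kt^{*l}$, with $w$ a word in the $y_i$ and
$y_i^*$. Since $Pwt^kt^{*l}P=0$ unless $k=l=0$, the corner $PUP$ is generated
by its unit $P$ and the elements $Py_i$. These satisfy the relations of $U_n$,
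as one sees on multiplying the relations of $U$ by $P$. The resulting
surjection $U_n\to PUP$, followed by $\phi$, is the injective map
$a\mapsto a\otimes E$. So $\phi$ is injective on $PUP$.

\emph{The quotient.} Let $I$ be the closed ideal generated by $P$. In $U/I$ we
have $1\notin\spec(h)$, so (\ref{spectrum}) gives $\|h\|\leq q\|h\|$. Thus
$h=0$ and $t$ is unitary there. For $i=n,n-1,\ldots$ in turn, (\ref{R2})
becomes $y_i^*y_i=qy_iy_i^*$ and forces $y_i=0$. In case (ii), use (\ref{R3})
for $y_1$. So every element of $U/I$ is $f(t)$ for some $f\in C(S^1)$. The map
$U/I\to C(S^1)$ induced by $\phi$ and (\ref{suspension}) sends $f(t)$ to $f$,
and hence is injective. Therefore $\ker\phi\subseteq I$.

Now let $a\in\ker\phi$. For every $b\in U$, the element $(abP)^*(abP)$ lies in
$PUP\cap\ker\phi=0$. Hence $aI=0$. Since $a^*\in I$, we get $aa^*=0$, and so
$a=0$.
\end{proof}

In case (ii), the second relation in (\ref{R1}) with $i=1$ is not listed in
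\cite{hs}. It follows from the first by taking adjoints, so the two
presentations agree.

\end{document}
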